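\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\vac}{|0\rangle}
\newcommand{\loc}[1]{\|#1\|_{\mathrm{loc}}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\title{The Sum-of-Squares Degree of Fermionic Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sum-of-squares hierarchy, called $p$-positivity in quantum chemistry, gives lower bounds on the ground energy of fermionic Hamiltonians. For a gapped quadratic Hamiltonian with a weak quartic perturbation, Hastings proved that degree $4r+2$ reproduces perturbation theory through order $r$, and asked for the least degree that does so. The answer was known up to third order.

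We prove that the least degree is $4\lfloor r/2\rfloor+2$ for every $r\ge2$. At coupling $\eps$, degree $4k+2$ has error $O(\eps^{2k+2})$ per mode, uniformly in the size of the system. Degree $4k+4$ can still have error $\Omega(\eps^{2k+2})$, even when the number of electrons is fixed. The method also proves a conjecture of Hastings for qubits, where degree $2p$ reproduces order $2p+1$.
\end{abstract}

\section{Introduction}
A weakly interacting system of $n$ fermionic modes has the Hamiltonian
\begin{equation}\label{eq:H}
H(\eps)=H_0+\eps V,\qquad H_0=\sum_{i=1}^n e_i\,a_i^\dagger a_i ,
\end{equation}
where $e_i>0$ and $V$ is an even Hermitian polynomial of degree at most four in the creation and annihilation operators. The task is to compute the ground energy $E(\eps)$. After a particle--hole transformation, \eqref{eq:H} covers electronic Hamiltonians with a gapped Hartree--Fock reference, and the Taylor series of $E$ is then the M{\o}ller--Plesset series. Level $p$ of the sum-of-squares hierarchy, also called degree $2p$, is a semidefinite program of size $n^{O(p)}$ whose value $E_p(\eps)$ is at most $E(\eps)$. The level \emph{reproduces order $r$} if $E(\eps)-E_p(\eps)=o(\eps^r)$ as $\eps\to0$.

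Hastings~\cite{H22} showed that level $2$ can miss the second order, while level $3$ always reproduces it. In~\cite{H23} he proved that level $2r+1$ reproduces order $r$, and left open the question of the least level that reproduces a given order. He later showed that level $3$ reproduces the third order~\cite{H24}, and Nakata~\cite{N26b} proved that the standard $T_2'$ condition already contains this certificate. To our knowledge the question has remained open for every $r\ge4$, and no limitation at weak coupling has been proved for a level above $2$.

If $H-\lambda=\sum_\alpha O_\alpha^\dagger O_\alpha$ and each $O_\alpha$ annihilates the ground state up to $O(\eps^{k+1})$, then $E-\lambda=O(\eps^{2k+2})$. This analogue of Wigner's rule is due to Hastings~\cite{H22,H24}, who also discusses extensions of his ansatz to higher orders. The difficulty is to obtain an exact identity within the permitted degree. The natural operators of degree $2k+1$ leave a remainder of order $\eps^{k+1}$, and correcting them term by term raises their degree.

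We answer the question for all orders: \emph{for $r\ge2$, the least level that reproduces order $r$ for every Hamiltonian~\eqref{eq:H} is $2\lfloor r/2\rfloor+1$} (Corollary~\ref{cor:main}). In the worst case, therefore, each odd level gains two orders and each even level gains none. For example, $4$-positivity, which is used in the recent computations of~\cite{DR26}, is not exact at fourth order, while $5$-positivity is exact through fifth order.

For the upper bound we deform a whole family of monomials into approximate annihilators of the ground state, without leaving degree $2k+1$ (Section~\ref{sec:ann}). Their products give a basis in which the Hamiltonian is a dominant sum of squares plus a controlled remainder. The resulting error per mode does not depend on $n$ (Theorem~\ref{thm:upper}). For the lower bound we construct a number-conserving Hamiltonian whose ground state has, at order $k+1$, a component that operators of degree $2k+2$ cannot produce from the lower orders (Theorem~\ref{thm:lower}).

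The upper bound technique also applies to qubits. Hastings~\cite{H22} conjectured that for Ising models in a strong transverse field level $p$ reproduces order $2p+1$, and proved this for $p=1$. We prove it for all $p\ge2$, and for arbitrary two-qubit perturbations (Theorem~\ref{thm:qubit}).

\section{The Sum-of-Squares Hierarchy}
\paragraph{Related work.}
Positivity conditions on fermionic reduced density matrices go back to Coleman~\cite{C63}. See~\cite{ME01,M12} for $p$-positivity and~\cite{PNA10} for noncommutative sums of squares in general. Outside the perturbative regime, Nakata~\cite{N26a} gives a linear lower bound on the level needed for exactness, and worst-case rates for qubits are proved in~\cite{ABRB26,KLM26}. For weakly interacting chains, a hierarchy of local marginals converges exponentially~\cite{LRB26}.

We use several existing ideas. The exponential form of the ground state comes from coupled cluster theory~\cite{CK60}, and truncated deformations of the operators $a_i$ appear in~\cite{H23}. Changing basis so that a diagonal part dominates the rest is a technique used for $0/1$ moment matrices in~\cite{KLM15}. Our lower bound instance extends the level $2$ example of~\cite{H22}, in which two interaction terms share a mode and a spare mode balances the charge. Its analysis uses symmetrization~\cite{MP69}. As in~\cite{G01}, we evaluate a symmetrized polynomial at a point that is not the size of any set.

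\paragraph{Notation and the formal definition.}
Put $x_i=a_i^\dagger$ and $n_i=x_ia_i$, and let $\vac$ be the vacuum. The \emph{generators} $x_i,a_i$ satisfy the canonical anticommutation relations. For $K,J\subseteq[n]$ let $x^K$ and $a^J$ be the products in increasing order. The \emph{monomials} $G=x^Ka^J$ form a basis of all operators, and $A_G$ denotes the coefficient of $G$ in $A$.

The monomial $G$ has \emph{degree} $|K|+|J|$, \emph{drop} $q(G)=|J|-|K|$ and \emph{support} $K\cup J$. We write $i\in G$ if $i$ is in the support. Under multiplication, degrees are subadditive and drops are additive. We call $G$ a \emph{creator} if $J=\emptyset$, and \emph{mixed} if neither $G$ nor $\pm G^\dagger$ is a creator. Let $\A_d$ be the span of the monomials of degree at most $d$. The strength of an operator per mode is measured by
\[
\loc{A}=\frac{|A_1|}{n}+\max_i\sum_{G\ni i}|A_G| ,
\]
where $A_1$ is the constant term. Thus $\sum_G|A_G|\le n\loc A$.

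\begin{definition}
A \emph{pseudo-state} of level $p\ge2$ is a linear functional $\omega$ on $\A_{2p}$ such that $\omega(1)=1$ and $\omega(O^\dagger O)\ge0$ for all $O\in\A_p$. The value $E_p(\eps)$ is the minimum of $\omega(H(\eps))$ over these functionals.
\end{definition}

The normalized trace is strictly feasible. By duality, $E_p$ is therefore the largest $\lambda$ with $H-\lambda=\sum_\alpha O_\alpha^\dagger O_\alpha$ and $O_\alpha\in\A_p$. The seminorm $\|O\|_\omega=\omega(O^\dagger O)^{1/2}$ satisfies the Cauchy--Schwarz inequality. For a generator $z$ we have $O^\dagger O=(zO)^\dagger(zO)+(z^\dagger O)^\dagger(z^\dagger O)$. Hence $\|G\|_\omega\le1$ for monomials in $\A_p$, and $|\omega(G)|\le1$ for monomials in $\A_{2p}$.

For small real $\eps$ the ground state is simple and analytic. We write it as $\psi=\sum_j\eps^j\psi_j$, with $\psi_0=\vac$ and $\psi_j\perp\vac$ for $j\ge1$, and we write $E=\sum_{j\ge1}\eps^jE^{(j)}$. Put $\langle A\rangle=\langle\psi,A\psi\rangle$. For a power series, $O(\eps^j)$ means only that it is divisible by $\eps^j$.

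\section{Approximate Annihilators}\label{sec:ann}
In this section and the next, $k\ge1$, $p=2k+1$ and $\kappa=k+1$. We assume $1\le e_i\le\Lambda$ and $\loc V\le1$, which any fixed Hamiltonian satisfies after rescaling $H$ and $\eps$. The letter $C$ and the word ``bounded'' refer to constants that depend only on $k$ and $\Lambda$.

We need two standard facts, proved in Appendix~\ref{app}. The first is the linked cluster expansion.

\begin{lemma}\label{lem:linked}
We have $\psi=e^T\vac$ with $T=\sum_{j\ge1}\eps^jT_j$, where $T_j$ is a combination of nonconstant even creators of degree at most $2j+2$. For $j\le2k+1$ we have $\loc{T_j}\le C$ and $|E^{(j)}|\le Cn$.
\end{lemma}

The second is needed only for uniformity in $n$. Put $\chi(i,l)=\delta_{il}+\sum_{j\le k}\sum_{G\ni i,l}|(T_j)_G|$. An operator $A$ of bounded degree is \emph{attached} to a set $X$ of modes if
\[
\sum_G|A_G|\le C\qquad\text{and}\qquad\sum_{G\ni l}|A_G|\le C\sum_{i\in X}\chi(i,l)\quad\text{for every }l .
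\]
A \emph{weighting} is a family of numbers $u_G\ge0$, indexed by monomials $G\ne1$, with $\sum_{G\ni i}u_G\le1$ for every $i$.

\begin{lemma}\label{lem:local}
Generators with index in $X$ are attached to $X$. So are the derivatives of $T_j$, $j\le k$, with respect to one or more $x_i$ with $i\in X$. The property is preserved by adjoints, and by sums and products of boundedly many operators. If $u$ is a weighting and each $A^{(G)}$ is attached to the support of $G$, then $\loc{\sum_Gu_GA^{(G)}}\le C$.
\end{lemma}

Let $\Y$ be the set of monomials of odd degree at most $p$ that are not creators. For $Y\in\Y$ define
\[
s(Y)=\min\Bigl\{\kappa,\ \frac{p+q(Y)}2\Bigr\}\in\{1,\dots,\kappa\}.
\]
Call $Y$ \emph{full} if $s(Y)=\kappa$, that is, if $q(Y)\ge1$. The next lemma is the main construction. The accuracy it achieves depends on the drop of $Y$ and not on its degree.

\begin{lemma}\label{lem:ann}
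For every $Y\in\Y$ there is a polynomial $\wh Y=Y+\sum_{1\le j<s(Y)}\eps^jY_j$ with $\wh Y\psi=O(\eps^{s(Y)})$. Each $Y_j$ is an odd element of $\A_p$, is attached to the support of $Y$, and has only monomials with drop within $4j$ of $q(Y)$. Moreover $\wh a_i=a_i-\sum_{j\le k}\eps^j[a_i,T_j]$.
\end{lemma}
\begin{proof}
Let $Y=x^Ka^J$, $t=|J|$ and $h=(p-|K|-t)/2$. Adjoin creation operators $\xi_i$, $i\in J$, of auxiliary empty modes, and put $\xi_i=0$ for $i\notin J$. For $D=\sum_i\xi_ia_i$ we have $e^Dx_ie^{-D}=x_i+\xi_i$ and $e^D\vac=\vac$. Therefore
\[
e^D\psi=e^\Theta\psi,\qquad \Theta=T(x+\xi)-T(x)=\sum_{j,b\ge1}\eps^j\Theta_{j,b}.
\]
Here $\Theta_{j,b}$ is homogeneous of degree $b$ in $\xi$ and has degree at most $2j+2-b$ in $x$. These operators are even and commute with each other.

Let $\Theta^-$ collect the terms with $j<b$, and $\Theta^+$ those with $j\ge b$. Let $W_b$ be the part of $W=e^{-\Theta^-}e^D$ of degree $b$ in $\xi$. Since $j<b$ implies $2j+2-b\le b$, the degree of $W_b$ in the generators $x_i,a_i$ is at most $b$. Since $W\psi=e^{\Theta^+}\psi$, we have $W_b\psi=O(\eps^b)$. Applying to $e^{\Theta^+}$ the derivation that multiplies each term by its degree in $\xi$, we get
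\[
W_t\psi=\sum_{b=1}^t\frac bt\sum_{j\ge b}\eps^j\Theta_{j,b}W_{t-b}\psi .
\]
Now define
\[
Z=W_t-\sum_{b=1}^t\frac bt\sum_{b\le j<b+h}\eps^j\Theta_{j,b}W_{t-b}.
\]
The omitted terms have $j\ge b+h$, so $Z\psi=O(\eps^{t+h})$, and $t+h=(p+q(Y))/2$. Each retained $\Theta_{j,b}$ has degree at most $b+2h$ in $x$. So $Z=\xi^JZ'$, where $Z'$ has degree at most $t+2h=p-|K|$, has the parity of $t$, and equals $\pm a^J$ at $\eps=0$. Let $\wh Y$ be $\pm x^KZ'$, truncated after order $s(Y)-1$.

Give each $\xi_i$ drop $-1$. Then $D$ has drop $0$, and the terms of $\Theta_{j,b}$ have drop between $-(2j+2)\ge-4j$ and $0$. This proves the claim on drops. The coefficients of $\Theta_{j,b}$ as a polynomial in $\xi$ are, up to sign, derivatives of $T_j$ in variables indexed by $J$, so Lemma~\ref{lem:local} gives attachment. For $Y=a_i$ we have $t=1$, $h=k$, $W_1=\xi_ia_i$ and $\Theta_{j,1}=\xi_i[a_i,T_j]$.
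\end{proof}

Set $\wh Y=Y$ for odd creators, and extend the hat linearly. The next lemma compares a full monomial with a single $a_i$, using only full monomials.

\begin{lemma}\label{lem:dom}
For every full $Y$ there is $i\in Y$ such that $n_i=Y^\dagger Y+\sum_tZ_t^\dagger Z_t$, with boundedly many terms. Each $Z_t$ is a bounded combination of full monomials of equal drop, supported within the support of $Y$.
\end{lemma}
\begin{proof}
Since $q(Y)$ is odd and positive, we can write $Y=\pm P_r\cdots P_1a_i$, where each $P_t$ is either $x_ja_j$, or $za_j$ with $z$ a generator of a mode other than $j$. In the respective cases,
\begin{align*}
1&=(x_ja_j)^\dagger(x_ja_j)+(a_jx_j)^\dagger(a_jx_j),\\
1&=(za_j)^\dagger(za_j)+(z^\dagger a_j)^\dagger(z^\dagger a_j)+(a_jx_j)^\dagger(a_jx_j).
\end{align*}
Insert these identities successively in the middle of $a_i^\dagger a_i$, of $(P_1a_i)^\dagger(P_1a_i)$, and so on. Each operator that is squared has odd degree at most $p$. Its drop is at least $1$, because $x_ja_j$, $a_jx_j$, $za_j$ and $z^\dagger a_j$ have nonnegative drop.
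\end{proof}

\begin{lemma}\label{lem:split}
Let $G\ne1$ be a monomial of even degree at most $2p$ with $q(G)\ge0$. Then $G=\pm Y^\dagger Y'$ with $Y'$ full. If $G$ is mixed, then $Y\in\Y$ and $s(Y)+\lceil q(G)/4\rceil\ge\kappa$. Otherwise $Y$ is a creator in $\A_p$.
\end{lemma}
\begin{proof}
Let $G=x^Ka^J$. If $|J|\ge p$, let $Y'$ consist of the last $p$ annihilation operators. Then $q(Y)=p-q(G)$, and $Y$ is a creator exactly when $K=\emptyset$. If $G$ is mixed, then $q(G)\le2p-2=4k$. So either $Y$ is full or $s(Y)+q(G)/4=p-q(G)/4\ge\kappa$.

Now let $|J|<p$. If $|J|$ is odd, take $Y=a^K$ and $Y'=a^J$. If $|J|$ is even and $i\in K$, take $Y=a^{K\setminus i}$ and $Y'=x_ia^J$. In these two cases both factors are full. If $K=\emptyset$, take $Y=x_i$ and $Y'=a^{J\setminus i}$ for some $i\in J$.
\end{proof}

Fix such a splitting for each $G$ and put $\wh G=\pm\wh Y^\dagger\wh{Y'}$. If $q(G)<0$, apply the construction to $G^\dagger$ and take the adjoint. Put $\wh1=1$. The operators $\wh G=G+O(\eps)$ form a basis of the even part of $\A_{2p}$ over the ring of formal power series in $\eps$.

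\section{An Upper Bound at Level $2k+1$}\label{sec:upper}
Fix a pseudo-state $\omega$ of level $p$ and a real $\eps$ with $|\eps|\le1$. For $Y\in\Y$ let $\nu(Y)=|\eps|^{\kappa-s(Y)}\|\wh Y\|_\omega$. With maxima taken over weightings, define nonnegative numbers $\eta,\mu,\delta$ by
\[
\eta^2=n\eps^{2\kappa}+\max_u\sum_{Y\in\Y}u_Y\nu(Y)^2,\qquad
\mu^2=n\eps^{2\kappa}+\max_u\sum_{\substack{Y\in\Y\\ \text{not full}}}u_Y\nu(Y)^2,\qquad
\delta^2=\sum_i\|\wh a_i\|_\omega^2 .
\]

\begin{lemma}\label{lem:expand}
Let $0\le r\le\kappa$ and $F=\sum_{j=1}^{2\kappa-1}\eps^jF_j$. Suppose that each $F_j\in\A_{2p}$ is even and Hermitian, has drops in $[-4j,4j]$, and has $\loc{F_j}\le C$. If $F\psi=O(\eps^\kappa)$ and $\langle F\rangle=O(\eps^{\kappa+r})$, then
\[
|\omega(F)|\le C\bigl(|\eps|\eta^2+\mu\eta+n|\eps|^{\kappa+r}\bigr).
\]
\end{lemma}
\begin{proof}
First treat $\eps$ as a formal variable and expand $F=\sum_Gc_G(\eps)\wh G$. The coefficient of $\eps^j$ in the linear map $G\mapsto\wh G$ changes drops by at most $4j$. It is bounded in $\loc\cdot$ by Lemmas~\ref{lem:local} and~\ref{lem:ann}. By the geometric series, the same holds for the inverse map at each order. Writing $o_G$ for the order of vanishing of $c_G$, we obtain
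\[
o_G\ge\max\{1,\lceil|q(G)|/4\rceil\}.
\]
We also obtain a weighting $u$ such that the coefficients of $c_G$ below order $2\kappa$ have absolute value at most $Cu_G$ for $G\ne1$, and at most $Cn$ for $G=1$.

For mixed $G$, Lemma~\ref{lem:split} gives $o_G+s(Y)\ge\kappa$. Hence $c_G\wh G\psi$ and $c_G\wh G^\dagger\psi$ are $O(\eps^\kappa)$, and $c_G\langle\wh G\rangle=O(\eps^{2\kappa})$. For $G=a^J\ne1$ we have $\wh G\psi=O(\eps^\kappa)$. The hypothesis on $F\psi$ thus gives
\[
\sum_{G\text{ a creator}}c_G\wh G\psi=O(\eps^\kappa).
\]
At $\eps=0$ the vectors $\wh G\psi$ in this sum are the linearly independent vectors $G\vac$. So $o_G\ge\kappa$ for all creators. The same argument for $F=\sum_G\overline{c_G}\wh G^\dagger$ gives $o_G\ge\kappa$ for $G=a^J$. It follows that $c_G\langle\wh G\rangle=O(\eps^{2\kappa})$ for every $G\ne1$, and therefore $o_1\ge\kappa+r$.

Now truncate every $c_G$ after order $2\kappa-1$. The difference $F-\sum_Gc_G\wh G$ becomes a polynomial in $\eps$ of bounded degree that is divisible by $\eps^{2\kappa}$. Its coefficients are bounded in $\loc\cdot$. At our real $\eps$, this difference and the term $G=1$ contribute at most $Cn|\eps|^{\kappa+r}$ to $|\omega(F)|$.

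Any other term contributes at most $Cu_G|\eps|^{o_G}\|\wh Y\|_\omega\,\nu(Y')$, where $Y,Y'$ are the factors from Lemma~\ref{lem:split}. The quantity $|\eps|^{o_G}\|\wh Y\|_\omega$ is at most $|\eps|\nu(Y)$ if $Y$ is full, at most $\nu(Y)$ if $Y\in\Y$ is not full, and at most $|\eps|^\kappa$ if $Y$ is a creator. The supports of the factors lie in that of $G$, so moving each weight $u_G$ to a factor in $\Y$ again gives a weighting. Also $\sum_Gu_G\le n$. By Cauchy--Schwarz, the three cases contribute at most $C|\eps|\eta^2$, $C\mu\eta$ and $C\sqrt n|\eps|^\kappa\eta\le C\mu\eta$.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $k\ge1$ and $\Lambda\ge1$ there are $C,\eps_0>0$ such that the following holds for every $n$. If $1\le e_i\le\Lambda$, $\loc V\le1$ and $|\eps|\le\eps_0$, then, with $\bar E=\sum_{j\le2k+1}\eps^jE^{(j)}$,
\[
\bar E-Cn\eps^{2k+2}\le E_{2k+1}(\eps)\le E(\eps)\le\bar E+Cn\eps^{2k+2}.
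\]
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:expand} three times. In each case its hypotheses follow from the lemmas of Section~\ref{sec:ann}. Let $u$ be a weighting.

First, for $1\le r<\kappa$, take $F=\eps^{\kappa-r}\sum_{s(Y)=r}u_Y\wh Y^\dagger\wh Y$. Multiply the resulting inequality by $|\eps|^{\kappa-r}$, use $\mu\le\eta$, and sum over $r$. Maximizing over $u$ gives
\begin{equation}\label{eq:mu}
\mu^2\le C\bigl(|\eps|\eta^2+n\eps^{2\kappa}\bigr).
\end{equation}
For $r=\kappa$ the conclusion of Lemma~\ref{lem:expand} therefore becomes
\[
|\omega(F)|\le\rho:=C\bigl(|\eps|^{1/2}\eta^2+\sqrt n\,|\eps|^\kappa\eta\bigr).
\]

Second, with $i$ and $Z_t$ depending on $Y$ as in Lemma~\ref{lem:dom}, take
\[
F=\sum_{Y\text{ full}}u_Y\Bigl(\wh Y^\dagger\wh Y+\sum_t\wh Z_t^\dagger\wh Z_t-\wh a_i^\dagger\wh a_i\Bigr).
\]
This vanishes at $\eps=0$, and the lemma applies with $r=\kappa$. It yields $\sum_{Y\text{ full}}u_Y\nu(Y)^2\le\delta^2+\rho$, so $\eta^2\le\mu^2+\delta^2+\rho$. Together with~\eqref{eq:mu}, for $\eps_0$ small enough this implies
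\[
\eta^2\le C\bigl(\delta^2+n\eps^{2\kappa}\bigr)\qquad\text{and hence}\qquad\rho\le\tfrac12\delta^2+Cn\eps^{2\kappa}.
\]

Third, take $F=H-\bar E-\sum_ie_i\wh a_i^\dagger\wh a_i$, again with $r=\kappa$. We obtain
\begin{equation}\label{eq:final}
\Bigl|\omega(H)-\bar E-\sum_ie_i\|\wh a_i\|_\omega^2\Bigr|\le\tfrac12\delta^2+Cn\eps^{2\kappa}.
\end{equation}
Since $e_i\ge1$, every pseudo-state has $\omega(H)\ge\bar E-Cn\eps^{2\kappa}$. Finally, the nonzero vector $\exp(\sum_{j\le k}\eps^jT_j)\vac$ is annihilated by every $\wh a_i$. It defines a true state with $\delta=0$, so \eqref{eq:final} gives $E\le\bar E+Cn\eps^{2\kappa}$.
\end{proof}

\section{A Lower Bound at Level $2k+2$}
\subsection{The Relaxation with a Fixed Number of Electrons}
Give each mode a \emph{charge}, $+1$ for a particle and $-1$ for a hole. A Hamiltonian is \emph{number-conserving} if it preserves the total charge of the occupied modes. Let $\Pi$ be the projector onto total charge zero, which is the sector with the same number of electrons as the reference state. Let $E_p^\Pi(\eps)$ be the supremum of the $\lambda$ for which
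\begin{equation}\label{eq:sector}
\Pi(H-\lambda)\Pi=\sum_\alpha\Pi O_\alpha^\dagger O_\alpha\Pi,\qquad O_\alpha\in\A_p .
\end{equation}
These certificates may use every identity that holds on the sector. For small $\eps$ the ground state lies in the sector, so $E_p\le E_p^\Pi\le E$.

\subsection{The Instance}
Fix $k\ge0$, and now let $p=2k+2$. Let $L$ be a multiple of $2p+1$, and put $M_i=iL/(2p+1)$ for $i\in[2p+1]$. Lagrange interpolation in the variable $M/L$ gives a constant $\beta$, depending only on $p$, such that every vector-valued polynomial $g(M)$ of degree at most $2p$ satisfies
\begin{equation}\label{eq:interp}
\|g(1)\|\le\beta\max_i\|g(M_i)\|,\qquad\|g(1)-g(0)\|\le\frac\beta L\max_i\|g(M_i)\| .
\end{equation}
Put $e_0=\beta(2p+4)+4$, and choose $m$ with $m^p>3^k(2pm+p+1)^{p-1}$. The modes are of three kinds.
\begin{itemize}
\item The \emph{core} is a single mode $0$, with charge $-1$ and energy $e_0$.
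\item There are $L$ \emph{spare} modes, with charge $-1$ and energy $1$.
\item There are $L$ identical \emph{petals}. A petal has modes $(r,y)$, for $r\in[p]$ and $y\in[m]$, with charge $(-1)^r$. Their energies $e_{r,y}\in[1,2]$ are chosen so that the $m^p$ sums $\sum_re_{r,y_r}$ are distinct. It also has modes $t_1,\dots,t_{k+1}$ with charge $+1$. These have energy $1$, except that $t_{k+1}$ has an energy $\gamma\in[1,2]$ chosen below.
\end{itemize}
Within each petal put $X_r=\sum_yx_{r,y}$. The interaction is $V=V_++V_+^\dagger$, where
\[
V_+=\sum_{\text{petals}}\Bigl(x_0X_1X_2x_{t_1}+\sum_{j=2}^{k+1}X_{2j-1}X_{2j}x_{t_j}a_{t_{j-1}}\Bigr).
\]
It is number-conserving and consists of monomials of degree exactly four.

For a vector $\varphi$ in the Fock space of one petal, let $c_l(\varphi)$ be the combination of creators of petal $l$ that produces $\varphi$ from the empty petal. A \emph{node of depth} $j\in[k+1]$ is a petal vector $x_{1,y_1}\cdots x_{2j,y_{2j}}x_{t_j}\vac$. The nodes form a forest, in which a child extends the label sequence of its parent by two labels. The \emph{leaves} are the nodes of depth $k+1$. Each has $p+1$ occupied modes, and they span a space $\mathcal L$ of dimension $m^p$.

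\begin{lemma}\label{lem:test}
There are $\gamma\in[1,2]$ and $\zeta,\tau\in\mathcal L$, all independent of $L$, such that $\langle\zeta,\tau\rangle=1$ and the following holds. For every $O\in\A_p$ and every vector $z$ in which petal $l$ is empty,
\[
\langle c_l(\zeta)z,\,O\psi_j\rangle=
\begin{cases}0,&j\le k,\\ \bigl\langle c_l(\zeta)z,\ Ox_0c_l(\tau)\vac\bigr\rangle,&j=k+1.\end{cases}
\]
\end{lemma}
\begin{proof}
The vacuum and the vectors $x_0c_l(\varphi)\vac$, with $\varphi$ a node, span an invariant subspace of $H$. On it, $V$ is the adjacency operator of the tree obtained by joining the vacuum to the nodes of depth $1$ in all petals. Hence $\psi_j=\sum_lx_0c_l(\varphi_j)\vac$ for $j\ge1$. The eigenvalue equation gives
\[
\varphi_1=-\Omega f,\qquad\varphi_j=-\Omega\Bigl(V'\varphi_{j-1}-\sum_{i=1}^{j-1}E^{(i)}\varphi_{j-i}\Bigr).
\]
Here $f$ is the sum of the nodes of depth $1$, $V'$ is the adjacency operator of the forest, and $\Omega$ divides each node by $e_0$ plus its energy.

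Put $\V_1=\operatorname{span}\{\Omega f\}$ and $\V_j=\V_{j-1}+\Omega\V_{j-1}+\Omega V'\V_{j-1}$. Then $\varphi_j\in\V_j$, and $\V_j$ involves only depths at most $j$. Let $\V$ be the projection of $\V_{k+1}$ onto the depths at most $k$. It has dimension at most $3^k$ and depends on neither $L$ nor $\gamma$. It contains $\varphi_1,\dots,\varphi_k$ and $\varphi_{k+1}-\tau_\gamma$, where $\tau_\gamma$ is the projection of $\varphi_{k+1}$ onto $\mathcal L$. By the recursion, the coordinate of $\tau_\gamma$ at the leaf with labels $y$ is
\[
\tau_\gamma(y)=\frac{\sigma(y)}{\gamma+e_0+\sum_re_{r,y_r}},
\]
where $\sigma(y)\ne0$ depends on neither $L$ nor $\gamma$. These functions of $\gamma$ have distinct poles, so they are linearly independent on $[1,2]$. Thus the vectors $\tau_\gamma$ span $\mathcal L$.

Let $\mathcal S$ be spanned by the projections onto $\mathcal L$ of the vectors $G\varphi$, where $\varphi\in\V$ and $G$ is a petal monomial of degree at most $p$. Only monomials containing $x_{t_{k+1}}$ contribute, and a petal has $2pm+p$ generators. Hence $\dim\mathcal S\le3^k(2pm+p+1)^{p-1}<m^p$. Since $\mathcal S$ does not depend on $\gamma$, we can choose $\gamma$ with $\tau:=\tau_\gamma\notin\mathcal S$. Then choose $\zeta\in\mathcal L$ orthogonal to $\mathcal S$ with $\langle\zeta,\tau\rangle=1$.

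It suffices to check the claim for a monomial $O=\pm GG'$, with $G$ supported in petal $l$ and $G'$ outside it. Terms of $\psi_j$ in which petal $l$ is empty contribute nothing, since $O$ cannot fill $p+1$ modes. A term $x_0c_l(\varphi)\vac$ contributes $\pm\langle\zeta,G\varphi\rangle\,\bigl\langle z,G'x_0\vac\bigr\rangle$, which vanishes for $\varphi\in\V$.
\end{proof}

\subsection{Proof of the Gap}
\begin{theorem}\label{thm:lower}
Let $k\ge0$. If $L$ is large enough, there is $c>0$ such that the Hamiltonian above satisfies $E(\eps)-E^\Pi_{2k+2}(\eps)\ge c\,\eps^{2k+2}$ for all sufficiently small $|\eps|$.
\end{theorem}
\begin{proof}
Suppose the claim fails for some $L\ge(2p+1)e_0$. Then along a sequence $\eps\to0$ there are certificates~\eqref{eq:sector} with $E-\lambda=o(\eps^{2k+2})$. By diagonalizing the Gram matrix we may assume that each has $\dim\A_p$ operators $O_\alpha(\eps)$. The operators $O_\alpha(\eps)\Pi$ are uniformly bounded and lie in the finite-dimensional space $\A_p\Pi$. Along a subsequence they converge to operators $O_\alpha\Pi$ with $O_\alpha\in\A_p$, and
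\begin{equation}\label{eq:limit}
\sum_\alpha\Pi O_\alpha^\dagger O_\alpha\Pi=\Pi H_0\Pi .
\end{equation}
The expectation of~\eqref{eq:sector} in $\psi$ gives $\|O_\alpha(\eps)\psi\|=o(\eps^{k+1})$. Pair $O_\alpha(\eps)\psi$ with $c_l(\zeta)z$, apply Lemma~\ref{lem:test}, and divide by $\eps^{k+1}$. In the limit,
\begin{equation}\label{eq:zero}
\bigl\langle c_l(\zeta)z,\ O_\alpha x_0c_l(\tau)\vac\bigr\rangle=0\qquad\text{whenever petal $l$ is empty in $z$.}
\end{equation}
We show that~\eqref{eq:limit} forces the $O_\alpha$, averaged over the petals, to act on $\mathcal L$ almost as a nonzero multiple of the identity. For large $L$ this contradicts~\eqref{eq:zero}.

\emph{A polynomial of low degree.} Fix a unit vector $v\in\mathcal L$, and let $P$ be the total parity operator. A \emph{block} is a petal or a spare mode. Since $v$ is odd, the algebra of petal $l$ contains an odd unitary that maps the empty petal to $v$. Let $U_l$ be this unitary multiplied on the right by $P$. Then $U_lz=c_l(v)Pz$ whenever petal $l$ is empty in $z$. For a spare mode $r$ put $U_r=(x_r+a_r)P$.

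Conjugation by any of these unitaries preserves the algebra of its own block and fixes all other generators. For a set $S$ of petals and a set $R$ of spare modes, let $U_{S,R}$ be the product of the corresponding unitaries. Their order affects only its sign. In a direct sum of copies of the Fock space, define
\[
\Gamma(S,R)=\bigl(U_{S,R}^\dagger\,O_\alpha\,U_{S,R}\,x_0\vac\bigr)_\alpha .
\]
Each monomial of $O_\alpha$ meets at most $p$ blocks. Therefore $\Gamma$ is a polynomial of degree at most $p$ in the indicator variables of $S$ and $R$. If $|S|=M$ and $|R|=M-1$, then $U_{S,R}x_0\vac$ has charge zero, and~\eqref{eq:limit} gives
\begin{equation}\label{eq:norm}
e_0\le\|\Gamma(S,R)\|^2\le e_0+(2p+3)M .
\end{equation}

\emph{Symmetrization.} For independent uniformly random $S$ and $R$ of sizes $M$ and $M'$, put
\[
g(M,M')=\mathbb E\,\Gamma,\qquad d(M,M')=\mathbb E\|\Gamma\|^2-\mathbb E_R\|\mathbb E_S\Gamma\|^2 .
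\]
A fixed set of $j$ petals lies in $S$ with probability $\binom Mj/\binom Lj$, and likewise for $R$. So $g$ and $d$ extend to polynomials of total degree at most $p$ and $2p$. As $d$ is an average variance over $S$, it is nonnegative on $\{0,\dots,L\}^2$, and $d(0,M')$ vanishes identically. Thus $d(M,M-1)/M$ is a polynomial. By~\eqref{eq:norm} its values at the $M_i$ lie in $[0,2p+4]$. Now~\eqref{eq:interp} gives $d(1,0)\le\beta(2p+4)$, whence
\[
\|g(1,0)\|^2\ge e_0-d(1,0)\ge4 .
\]

Put $w=(w_\alpha)_\alpha=g(0,-1)$. From here on, implied constants depend only on $p$. Applying~\eqref{eq:interp} and~\eqref{eq:norm} to $g(M,M-1)$ gives
\begin{equation}\label{eq:close}
\|g(1,0)-w\|=O(L^{-1/2}).
\end{equation}
Hence $1\le\|w\|=O(1)$ for large $L$. The vector $w$ is a fixed linear combination of the vectors $\Gamma(\emptyset,R)$. So it does not depend on $v$, and each occupation basis vector occurring in it has at most $p$ nonempty petals. If $Q_l$ projects onto petal $l$ being empty, it follows that
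\begin{equation}\label{eq:few}
\sum_l\|w-Q_lw\|^2\le p\|w\|^2 .
\end{equation}

\emph{The contradiction.} Consider the sesquilinear form on $\mathcal L$ given by
\[
B(u,v)=\frac1L\sum_{l}\sum_\alpha\bigl\langle c_l(u)PQ_lw_\alpha,\ O_\alpha x_0c_l(v)\vac\bigr\rangle .
\]
For a unit vector $v$ we have $c_l(v)PQ_lw_\alpha=U_lQ_lw_\alpha$ and $x_0c_l(v)\vac=U_lx_0\vac$. By~\eqref{eq:norm}--\eqref{eq:few},
\[
B(v,v)=\frac1L\sum_l\langle Q_lw,\Gamma(\{l\},\emptyset)\rangle=\langle w,g(1,0)\rangle+O(L^{-1/2})=\|w\|^2+O(L^{-1/2}).
\]
This holds uniformly in $v$, so polarization gives
\[
B(\zeta,\tau)=\|w\|^2+O\bigl(L^{-1/2}\|\zeta\|\,\|\tau\|\bigr).
\]
Since $\zeta$ and $\tau$ do not depend on $L$, this is nonzero for large $L$. But $B(\zeta,\tau)=0$ by~\eqref{eq:zero}.
\end{proof}

\begin{corollary}\label{cor:main}
For $r\ge2$, the least level that reproduces order $r$ for all Hamiltonians~\eqref{eq:H} is $2\lfloor r/2\rfloor+1$. The same holds for number-conserving Hamiltonians and the relaxation $E_p^\Pi$.
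\end{corollary}
\begin{proof}
Put $k=\lfloor r/2\rfloor$. Level $2k+1$ suffices by Theorem~\ref{thm:upper}. By Theorem~\ref{thm:lower}, with $k-1$ in place of $k$, level $2k$ and all lower levels miss order $2k$.
\end{proof}

\section{Application to Qubit Hamiltonians}
In this section $a_i$ and $x_i$ are the lowering and raising operators of qubit $i$, $n_i=x_ia_i$, and operators on different qubits commute. A monomial is a product $x^Kn^Na^J$ with $K,N,J$ disjoint. Its degree is $|K|+|N|+|J|$, its drop is $|J|-|K|$, and it is a creator if $N=J=\emptyset$. Thus $\A_p$ is the span of the Pauli strings of weight at most $p$, and $E_p$ is defined as before. The conjecture of~\cite{H22} concerns perturbations $V=\sum_{i<j}J_{ij}(x_i+a_i)(x_j+a_j)$.

\begin{theorem}\label{thm:qubit}
Let $H(\eps)=\sum_ie_in_i+\eps V$ act on finitely many qubits, with $e_i>0$ and $V\in\A_2$ Hermitian. For every $p\ge2$ there is a constant $C$ such that $E(\eps)-E_p(\eps)\le C\eps^{2p+2}$ for small $|\eps|$.
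\end{theorem}
\begin{proof}
We follow Section~\ref{sec:upper} with $\kappa=p+1$, ignoring parity and replacing the drop bound $4j$ by $2j$. Constants may now depend on the Hamiltonian, so no locality estimates are needed. Monomials still satisfy $\|G\|_\omega\le1$ on $\A_p$, because $1-G^\dagger G$ is a projector in $\A_p$. By Appendix~\ref{app}, $\psi=e^T\vac$ with $T_j$ a combination of nonconstant creators of degree at most $j+1$.

Let $\Y$ consist of the monomials $Y=x^Kn^Na^J\in\A_p$ that are not creators. Put $s(Y)=p-|K|$ if $J=\emptyset$, and $s(Y)=p-|K|+1$ otherwise. So $Y$ is full exactly when $K=\emptyset\ne J$. We prove the analogues of Lemmas~\ref{lem:ann}--\ref{lem:split}.

\emph{Approximate annihilators.} Let $M=N\cup J$ and $h=p-|K|-|M|$. Fix $i\in M$, with $i\in J$ if $J\ne\emptyset$. Write $T_j=\sum_{B\subseteq M}x^Bg_{B,j}$, where $g_{B,j}$ acts outside $M$ and has degree at most $j+1-|B|$. For $|B|\ge2$ let $\theta_B=\eps^{|B|-1}g_{B,|B|-1}$, which is a scalar, and put $\theta_B=0$ otherwise. For $A\subseteq M$ define
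\[
W_A=a^A\prod_{l\in M\setminus A}(1-n_l)\ \exp\Bigl(-\sum_{B\subseteq M}\theta_Bx^B\Bigr).
\]
Applied to $\psi$, this removes the terms $\theta_Bx^B$ from $T$ and extracts the coefficient of $x^A$ in the variables of $M$. That coefficient is a sum over partitions of $A$, in which a part $B$ contributes the factor $\sum_{j\ge|B|}\eps^jg_{B,j}$. Hence $W_A\psi=O(\eps^{|A|})$. For $A\ni i$ put
\[
Z_A=W_A-\sum_{i\in B\subseteq A}\ \sum_{|B|\le j<|B|+h}\eps^jg_{B,j}W_{A\setminus B},\qquad f_B=\eps^{|B|+h}g_{B,|B|+h}.
\]
Singling out the part that contains $i$, we get
\begin{equation}\label{eq:ZA}
Z_A\psi=\sum_{i\in B\subseteq A}f_BW_{A\setminus B}\psi+O(\eps^{|A|+h+1})=O(\eps^{|A|+h}).
\end{equation}
Each monomial of $Z_A$ acts on at most $h$ qubits outside $M$. If $J=\emptyset$, we take $\wh Y=x^{K\cup N}Z_M$.

If $i\in J$, we gain one more order by freeing qubit $i$. For $A\not\ni i$ define $W'_A$ like $W_A$, with the same scalars $\theta_B$ but with $M\setminus i$ in place of $M$. Then $(1-n_i)W'_A=W_A$. Restoring the terms of the exponent that contain $x_i$ in $n_iW_A'$ gives
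\[
W'_A=W_A+x_iW_{A\cup i}+x_i\sum_{i\in B'\subseteq A\cup i}\theta_{B'}W_{A\setminus B'} .
\]
Take
\[
\wh Y=x^{K\cup N}\Bigl(Z_M-\sum_{i\in B\subseteq M}f_BW'_{M\setminus B}+x_i\sum_{i\in B'\subseteq M}\theta_{B'}Z_{(M\setminus B')\cup i}\Bigr).
\]
Each monomial of the middle sum uses at most $h+1$ qubits outside $M$ and does not use qubit $i$, so $\wh Y\in\A_p$. Substitute the formula for $W'$ and apply~\eqref{eq:ZA}. Modulo $\eps^{|M|+h+1}$, the first term of $W'$ cancels $Z_M\psi$, the second vanishes, and the third cancels the last sum. Hence $\wh Y\psi=O(\eps^{s(Y)})$.

In both cases $\wh Y=Y+O(\eps)$, and we truncate it after order $s(Y)-1$. A factor taken from $T_j$ changes the drop by at most $j+1\le2j$, as required. Each monomial in the coefficient of $\eps$ acts on at most one qubit outside the support of $Y$.

\emph{Comparison with $n_i$.} If $Y$ is full, then $Y^\dagger Y=n^M$. The difference $n_i-n^M$ is the sum of $Z^\dagger Z$ over the operators $Z=a_in^A\prod_{l\in M\setminus(A\cup i)}(1-n_l)$ with $A\subsetneq M\setminus i$. These are combinations of full monomials of drop $1$.

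\emph{Splitting.} Let $G=x^Kn^Na^J\ne1$ lie in $\A_{2p}$, with $|J|\ge|K|$. We want $G=Y^\dagger Y'$ with $Y\in\A_p$ and $Y'$ full. For mixed $G$ we need $Y\in\Y$ and $s(Y)+\lceil q(G)/2\rceil\ge\kappa$.

If $|J|\ge p$, let $Y'$ consist of $p$ factors of $a^J$. If $K\ne\emptyset$, then $s(Y)=2p+1-|J|$ and $q(G)/2\ge|J|-p$. If $K=\emptyset\ne N$, then $s(Y)=2p-|J|$ and $q(G)/2>|J|-p$. If $K=N=\emptyset$, then $Y$ is a creator.

If $0<|J|<p$, take $Y=n^{N_1}a^K$ and $Y'=n^{N_2}a^J$ in $\A_p$, where $N_1,N_2$ partition $N$, and $N_1\ne\emptyset$ if $N\neq\emptyset$. For mixed $G$, either $Y$ is full, or $s(Y)=p$ and $q(G)\ge1$. Otherwise $Y=1$.

If $G=n^N$ with $|N|<2p$, take the full factors $n^{N_1}a_i$ and $n^{N_2}a_i$, where $i\in N$ and $N_1,N_2$ partition $N\setminus i$ into sets of size less than $p$.

The only exceptions are the monomials $G=n^N$ with $|N|=2p$. We split these into two halves, each with $s=\kappa-1$. In all three applications of Lemma~\ref{lem:expand}, the operator $F_1$ has degree at most $p+1<2p$. So $o_G\ge2$ for the exceptional monomials. Consequently $c_G\wh G\psi$ and $c_G\wh G^\dagger\psi$ are $O(\eps^\kappa)$, $c_G\langle\wh G\rangle=O(\eps^{2\kappa})$, and these terms contribute at most $C\mu^2\le C\mu\eta$ to $|\omega(F)|$. The proof of the lemma uses nothing else about them.

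Thus~\eqref{eq:final} holds with $\bar E=\sum_{j<2\kappa}\eps^jE^{(j)}$. It gives $E_p\ge\bar E-C\eps^{2\kappa}$, and $E-\bar E=O(\eps^{2\kappa})$ by analyticity.
\end{proof}

\appendix
\section{The Linked Cluster Expansion and Locality}\label{app}
The product of two monomials of bounded degree is a bounded combination of monomials supported in the union of their supports. Even monomials with disjoint supports commute, and the commutator of even monomials of degrees $d$ and $d'$ has degree at most $d+d'-2$. Summing over pairs of monomials with intersecting supports gives
\begin{equation}\label{eq:comm}
\loc{[A,B]}\le C\loc A\loc B
\end{equation}
for even $A,B$ of bounded degree.

\begin{proof}[Proof of Lemma~\ref{lem:linked}]
Since $H$ preserves parity, $\psi=(1+X)\vac$, where $X=O(\eps)$ is a combination of nonconstant even creators. Put $T=\log(1+X)$. Then $e^{-T}He^T\vac=E\vac$. As $[H_0,T]$ commutes with $T$, the coefficient of $\eps^j$ in this equation is
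\[
(H_0T_j-E^{(j)})\vac=-\sum_{r\ge0}\frac1{r!}\sum_{j_1+\dots+j_r=j-1}[\cdots[V,T_{j_1}],\dots,T_{j_r}]\,\vac .
\]
By induction each nested commutator has degree at most $4+2(j-1)=2j+2$. For $j\le2k+1$ it is bounded in $\loc\cdot$ by~\eqref{eq:comm}. Applying it to $\vac$ retains only the creators. The constant term determines $E^{(j)}$. The other terms determine $T_j$ after division by eigenvalues of $H_0$, which are at least $1$.
\end{proof}

The same recursion holds for qubits, where all creators commute. There a commutator of monomials has degree at most $d+d'-1$, so $\deg T_j\le2+(j-1)=j+1$.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The claim for generators is immediate. A derivative of $T_j$ involving $x_i$ uses only monomials that contain $i$. The absolute values of their coefficients sum to at most $\loc{T_j}$, and to at most $\chi(i,l)$ over those that also contain $l$. Closure under products follows from the first sentence of this appendix, and closure under sums and adjoints is clear.

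For the last claim, Lemma~\ref{lem:linked} gives $\sum_i\chi(i,l)\le C$. The monomials of $\sum_Gu_GA^{(G)}$ that contain $l$ therefore have total absolute coefficient at most
\[
C\sum_Gu_G\sum_{i\in G}\chi(i,l)\le C\sum_i\chi(i,l)\le C .
\]
The constant term has absolute value at most $C\sum_Gu_G\le Cn$.
\end{proof}

\end{document}
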